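\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ch}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}

\title{Zero-cycles on Enriques surfaces of Lieberman type and rational 4-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a product of two geometrically non-isogenous elliptic curves with rational 2-torsion and split multiplicative reduction over a $p$-adic field, $p>2$. Jaklitsch proved that the Albanese kernel of $A$ is detected by the 2-torsion Brauer group of some Enriques quotient of Lieberman type exactly when $A$ and its Kummer surface have the same transcendental 2-torsion Brauer classes. We give a short proof, which shows that both conditions say that the 4-torsion of $A$ is rational. We also improve his bound on the exponent of the degree-zero Chow group of these Enriques surfaces from 16 to 4.
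\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $Y$ with a rational point over a field $k$, write $A_0(Y)\subset\ch_0(Y)$ for the classes of zero-cycles of degree zero, and $T(Y)\subset A_0(Y)$ for the Albanese kernel. The two groups agree for an Enriques surface, and over $\mathbb{C}$ they vanish by the theorem of Bloch, Kas and Lieberman \cite{BKL}. Over other fields they may contain torsion. Following work of Gazaki on bielliptic surfaces \cite{Gaz}, Jaklitsch \cite{Jak} bounded this torsion for Enriques surfaces of Lieberman type. Over $p$-adic fields he also determined when the Brauer group detects cycles that come from the underlying abelian surface. The purpose of this paper is to give short direct proofs of both results.

\subsection{Main Results}

Let $E_1,E_2$ be elliptic curves over $k$ with rational 2-torsion, let $A=E_1\times E_2$, and let $X$ be the Kummer surface of $A$. For nonzero $P\in E_1[2]$ and $Q\in E_2[2]$, the map
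\[
(R,R')\longmapsto(P-R,\;R'+Q)
\]
induces a free involution $\sigma$ of $X$. The quotient $S=S_{P,Q}$ is an Enriques surface of Lieberman type, and we write $f\colon A\dashrightarrow S$ for the natural map. The first result sharpens \cite[Theorem 1]{Jak}, which gives the bound 16 in characteristic different from 2 and 3.

\begin{mainthm}\label{thm:bound}
If $\operatorname{char}k\neq2$, then $A_0(S)$ is killed by $4$ and $f_*A_0(A)$ is killed by $2$.
\end{mainthm}

\subsection*{Results over $p$-adic fields}

The main result of \cite{Jak}, Theorem 2 there, is the equivalence of (i) and (ii) below. It is stated for curves defined over a number field, an assumption we do not need.

\begin{mainthm}\label{thm:main}
Let $k$ be a finite extension of $\Q_p$ with $p>2$. Assume that $E_1$ and $E_2$ are geometrically non-isogenous and have split multiplicative reduction. The following are equivalent.
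\begin{enumerate}
\item[(i)] For some Enriques quotient $S$ of $X$ of Lieberman type, the map
\[
f_*T(A)/2\to\Hom(\Br(S)[2]/\Br(k)[2],\Q/\Z)
\]
given by the Brauer--Manin pairing is nonzero.
\item[(ii)] The map $\Br(X)[2]/\Br_1(X)[2]\to\Br(A)[2]/\Br_1(A)[2]$ is an isomorphism.
\item[(iii)] All points of $A[4]$ are defined over $k$.
\end{enumerate}
When they hold, the map in \textup{(i)} is nonzero for $S_{P,Q}$ exactly when $P$ and $Q$ both reduce to the nodes of the minimal Weierstrass models.
\end{mainthm}

\begin{maincorollary}\label{cor:ext}
Under the same assumptions, $L=k(A[4])$ has degree at most $4$ over $k$, and $f_*T(A_L)\subset A_0(S_L)$ contains an element of order $2$ for each of these four surfaces $S$.
\end{maincorollary}

The proof in \cite{Jak} first computes $\Br(S)/\Br_1(S)$, using Beauville's lattice criterion \cite{Bea} and results of Skorobogatov and Zarhin \cite{SZ}. A cocycle calculation with the Weil pairing then matches quaternion algebras with homomorphisms $E_1[2]\to E_2[2]$. This makes it possible to read off the pairing from Tate uniformization and the work of Yamazaki \cite{Yam}. A case analysis of the $4\times4$ residue matrix of \cite{SZ} finishes the argument.

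We use none of these steps. Instead we write the curves as
\[
y^2=x(x-a)(x+1),\qquad v^2=u(u-a')(u+1),\qquad |a|,|a'|<1,
\]
so that (iii) says that $-1,a,a'$ are squares. By Hensel's lemma, $x(x-a)$ and $u(u-a')$ take only square values on these curves. Hence three of the four basic quaternion algebras on $A$ pair trivially with every zero-cycle. The same three algebras split along three particular exceptional curves of $X$, where the fourth has residues $-1$, $a'$ and $a$. Thus each of (i) and (ii) forces (iii). For the converse we exhibit a Brauer class on $S$ and evaluate it at four rational points.

Several ingredients come from earlier work. Lemmas \ref{lem:BrA} and \ref{lem:BrX} are due to Skorobogatov and Zarhin \cite[Section 3]{SZ}, and our three residues can also be extracted from their Lemma 3.6. We include proofs, using for Lemma \ref{lem:BrX} the method of 2-descent on an elliptic pencil found in Wittenberg's paper \cite{Wit}. The quaternion algebra in Proposition \ref{prop:BrS}, and the use of the fact that $\sigma$ permutes the exceptional curves freely, are taken from \cite[Section 3]{Jak}. Over algebraically closed fields the pullback of $\Br(S)$ was also computed by Huryn and Newman \cite{HN}. Elsenhans and Jahnel \cite{EJ} used Hilbert symbols to study when these algebras are constant on $X(\Q_p)$. The proof of Theorem \ref{thm:bound} combines elliptic pencils, as in \cite{BKL}, with the class of a point on a rational curve, as in \cite{BV}.

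\subsection{Notation and Conventions}

We write $\overline{Y}$ for the base change of $Y$ to an algebraic closure, and $\Br_1(Y)$ for the kernel of $\Br(Y)\to\Br(\overline{Y})$. Brauer groups are written additively. The class of a quaternion algebra is denoted by $(r,s)$. It is bilinear and satisfies $(r,-r)=0$. In a given field, $r\sim s$ means that $r/s$ is a square.

\section{Background on the Surfaces and a Bound on the Chow Group}

In this section $k$ is any field of characteristic different from 2.

\subsection{The Kummer Surface and Its Enriques Quotients}\label{sec:geometry}

Choose equations
\[
E_1\colon y^2=g(x)=x(x-a)(x-b),\qquad E_2\colon v^2=h(u)=u(u-a')(u-b').
\]
The letters $\mu$ and $\eta$ denote roots of $g$ and $h$ respectively. Let $\tilde A$ be the blow-up of $A$ along $A[2]$. Then $X=\tilde A/\{\pm1\}$, and $\tilde A\to X$ is ramified exactly along the exceptional curves. With $w=yv$ we have
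\[
k(X)=k(x,u,w),\qquad w^2=g(x)h(u).
\]
In particular $g\sim h$ in $k(X)$. The sixteen exceptional curves of $X$ are copies of $\PP^1_k$. On each of them $x$ is constant, equal to a root of $g$ or to $\infty$, and similarly for $u$. We write $D_{\mu,\eta}$ for the one on which $(x,u)=(\mu,\eta)$. The divisor of $x-\mu$ on $E_1$ is $2[(\mu,0)]-2[O]$, and likewise for $u-\eta$ on $E_2$. Comparing valuations on $\tilde A$ and $X$ gives two facts.
\begin{enumerate}
\item[(V1)] Along a non-exceptional prime divisor of $X$, all the functions $x-\mu$ and $u-\eta$ have even valuation.
\item[(V2)] Along $D_{\mu,\eta}$, the function $x-\mu$ is a uniformizer, and hence so is $g$.
\end{enumerate}

The equation $(P-R,R'+Q)=\pm(R,R')$ would force $Q=O$ or $P=O$. So $\sigma$ is free, and the double cover $\pi\colon X\to S$ is \'etale. Moreover $\sigma$ moves every exceptional curve to a different one, since it acts on $A[2]$ as translation by $(P,Q)$. The blow-up $\tilde A\to A$ induces isomorphisms on $\ch_0$ and on Brauer groups, and we define $f_*$ and $f^*$ through the morphism $\tilde A\to S$.

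\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\Gamma\subset X$ be the union of the exceptional curves and the images of the eight curves $\{T\}\times E_2$ and $E_1\times\{T'\}$, where $2T=O$ and $2T'=O$. It is a connected union of copies of $\PP^1_k$ meeting at $k$-points. Fix $o\in\Gamma(k)$. For every finite extension $L/k$, each point of $\Gamma(L)$ has class $[o]$ in $\ch_0(X_L)$.

For $T\in E_1[2]$, let $\rho$ be the involution of $X$ induced by $(R,R')\mapsto(T-R,R')$. We claim that
\[
[\xi]+[\rho(\xi)]=2[o]\quad\text{in }\ch_0(X_L)\qquad\text{for all }\xi\in X(L).
\]
This is clear if $\xi\in\Gamma$, because $\rho$ preserves $\Gamma$. Otherwise the fiber of $u\colon X\to\PP^1$ through $\xi$ is a quadratic twist of $E_1$ over $L$, on which $\rho(\xi)=T-\xi$. On this elliptic curve $[\xi]+[T-\xi]=[O]+[T]$, and its points $O$ and $T$ lie on $\Gamma$. This proves the claim. Taking $L$ to be the residue field of a closed point and pushing forward to $X$, we obtain $z+\rho_*z=2\deg(z)[o]$ for all $z\in\ch_0(X)$. So $\rho_*=-1$ on $A_0(X)$. The same holds for such involutions of the second factor.

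Now $\sigma$ is the composite of three of these involutions, given by $R\mapsto P-R$, $R'\mapsto-R'$ and $R'\mapsto Q-R'$. Hence $\pi_*=\pi_*\sigma_*=-\pi_*$ on $A_0(X)$, and $\pi_*A_0(X)$ is killed by 2. This group contains $f_*A_0(A)$, and it contains $2A_0(S)$ because $\pi_*\pi^*=2$.
\end{proof}

\section{Brauer Groups of the Abelian, Kummer and Enriques Surfaces}

In this section $k$ has characteristic 0. We use two standard facts.

The first is purity \cite[Section 3.7]{CTS}. For a smooth variety $Y$, the group $\Br(Y)[2]$ is the subgroup of $\Br(k(Y))[2]$ of classes whose residue in $k(D)^\times/k(D)^{\times2}$ is trivial for every prime divisor $D$. The residue depends only on the image of the class over the completion $k(Y)_D$. If $r$ and $s$ have valuations $m$ and $n$ along $D$, the residue of $(r,s)$ is the class of $(-1)^{mn}r^n/s^m$. In particular it is trivial when $m$ and $n$ are even.

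The second is 2-descent \cite[Lemma 2.1, sequence (1) and Proposition 2.2]{Wit}. If $E$ is an elliptic curve $y^2=x(x-e_1)(x-e_2)$ over a field $K$ of characteristic 0, with $e_1,e_2\in K$, then every element of $\Br(E)[2]$ has the form
\begin{equation}\label{eq:descent}
\gamma+(x-e_1,r)+(x-e_2,s),\qquad\gamma\in\Br(K)[2],\quad r,s\in K^\times.
\end{equation}

Define monic quadratic polynomials and quaternion classes by
\[
g_\mu=\frac{g}{x-\mu},\qquad h_\eta=\frac{h}{u-\eta},\qquad\cA_{\mu,\eta}=(g_\mu,h_\eta)\in\Br(k(X)).
\]
Let $V$ be the group generated by the $\cA_{\mu,\eta}$. Since $g_0\sim g_ag_b$ and $h_0\sim h_{a'}h_{b'}$, it is generated by the four classes with $\mu\in\{a,b\}$ and $\eta\in\{a',b'\}$. In $k(A)$ we have $g_\mu\sim x-\mu$ and $h_\eta\sim u-\eta$. These functions have even valuation along every divisor of $A$, so $V$ pulls back into $\Br(A)[2]$.

\begin{lem}\label{lem:BrA}
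If $E_1$ and $E_2$ are geometrically non-isogenous, then the four generators of $V$ map to a basis of $\Br(\overline{A})[2]$. Consequently $V\cong\Br(A)[2]/\Br_1(A)[2]\cong\Br(\overline{A})[2]$.
\end{lem}

\begin{proof}
With coefficients in $\Z/2$, the K\"unneth formula reads
\[
H^2(\overline{A})=H^2(\overline{E}_1)\oplus\bigl(H^1(\overline{E}_1)\otimes H^1(\overline{E}_2)\bigr)\oplus H^2(\overline{E}_2).
\]
The N\'eron--Severi group of $\overline{A}$ is generated by the two factors, so the image of $\Pic(\overline{A})$ is the sum of the outer terms. By the Kummer sequence, the middle term maps isomorphically onto $\Br(\overline{A})[2]$. The functions $x-a$ and $x-b$ define a basis of $H^1(\overline{E}_1)=\Pic(\overline{E}_1)[2]$, and similarly for $E_2$. At the generic point their cup products are the four quaternion classes. The last assertion follows because $\Br(A)[2]/\Br_1(A)[2]$ injects into $\Br(\overline{A})[2]$.
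\end{proof}

\begin{lem}\label{lem:BrX}
Every element of $\Br(X)[2]$ is the sum of an element of $\Br(k)[2]$ and an element of $V\cap\Br(X)$.
\end{lem}

\begin{proof}
Let $\beta\in\Br(X)[2]$. The generic fiber of $u\colon X\to\PP^1$ is the elliptic curve
\[
(hw)^2=hx\,(hx-ha)(hx-hb)
\]
over $k(u)$, and $hx-h\mu\sim g_\mu$ in $k(X)$. By \eqref{eq:descent},
\[
\beta=\gamma+(g_a,r)+(g_b,s)
\]
with $\gamma\in\Br(k(u))[2]$ and with $r,s\in k[u]$ square-free. Restrict this equality to the generic point of the image $C$ of $\{O\}\times E_2$, which $u$ identifies with $\PP^1_k$. The two symbols restrict to zero, because $g_\mu\sim g_\mu/x^2$ and the latter function equals 1 on $C$. Thus $\gamma=\beta|_C\in\Br(\PP^1_k)=\Br(k)$.

Suppose that an irreducible factor $q$ of $rs$ does not divide $h$, and put $\kappa=k[u]/(q)$. The fiber $q=0$ is smooth with function field $\kappa(x)(\sqrt{hg})$. The residue of $\beta$ along it is $g_a$, $g_b$ or $g_ag_b\sim g_0$. A separable quadratic polynomial is neither a square nor $hg$ times a square in $\kappa(x)$. So this residue is nontrivial, which is a contradiction.

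Hence $r$ and $s$ are products of constants and factors $u-\eta$. Since $u-\eta\sim g\,h_\eta$ in $k(X)$, bilinearity gives $\beta=\cA+\delta$ with $\cA\in V$ and $\delta\in\Br(k(x))[2]$. Now restrict to the image of $E_1\times\{O\}$, on which $h_\eta/u^2=1$. As before, $\cA$ restricts to zero and $\delta\in\Br(k)[2]$.
\end{proof}

\begin{cor}\label{cor:iso}
If $E_1$ and $E_2$ are geometrically non-isogenous, then the map in Theorem \ref{thm:main}\textup{(ii)} is an isomorphism if and only if $V\subset\Br(X)$.
\end{cor}

\begin{proof}
Consider $V\cap\Br(X)\to\Br(X)[2]/\Br_1(X)[2]\to\Br(A)[2]/\Br_1(A)[2]\cong V$. The composite is the inclusion and the first map is surjective by Lemma \ref{lem:BrX}. So the first map is bijective, and it identifies the second with the inclusion $V\cap\Br(X)\subset V$.
\end{proof}

It remains to produce Brauer classes on the Enriques surfaces.

\begin{prop}\label{prop:BrS}
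Let $P=(\mu,0)$ and $Q=(\eta,0)$. Suppose that $-1$, $\mu'-\mu$ and $\eta'-\eta$ are squares in $k$ for all roots $\mu'$ of $g$ and $\eta'$ of $h$. Then $(x-\mu,u-\eta)\in\Br(k(X))$ is the pullback of a class $\alpha_{P,Q}\in\Br(S_{P,Q})[2]$. In particular it lies in $\Br(X)$.
\end{prop}

\begin{proof}
After translating $x$ and $u$ we may assume that $\mu=\eta=0$, so that $-1,a,b,a',b'$ are squares. Write $ab=c^2$ and $a'b'=d^2$. The addition law gives $\sigma^*x=c^2/x$ and $\sigma^*u=d^2/u$. Therefore
\[
\varphi=\frac{(x+c)^2}{x}\qquad\text{and}\qquad\psi=\frac{(u+d)^2}{u}
\]
lie in $k(S)$, and $\alpha_{P,Q}=(\varphi,\psi)$ pulls back to $(x,u)$. We check that $\alpha_{P,Q}$ has trivial residue along $\pi(D)$ for every prime divisor $D$ of $X$.

If $D$ is not exceptional, then $\varphi$ and $\psi$ have even valuation along $D$ by (V1). As $\pi$ is \'etale, the same holds along $\pi(D)$.

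If $D$ is exceptional, then $\sigma(D)\neq D$, so $k(S)_{\pi(D)}=k(X)_D$. It suffices to show that $(x,u)$ vanishes over this complete field. If $x$ equals $a$ or $b$ on $D$, then $x\sim1$. If $x$ equals $0$ or $\infty$ on $D$, then $x\sim g$, because $g/x$ takes the value $ab$ in the first case and $g/x^3$ takes the value 1 in the second. Likewise $u\sim1$ or $u\sim h\sim g$. So $(x,u)$ is either $0$ or $(g,g)$, and $(g,g)=(g,-1)=0$.
\end{proof}

\section{The Brauer--Manin Pairing Over $p$-adic Fields}

We now make the assumptions of Theorem \ref{thm:main}. Let $\fp$ be the maximal ideal of $\mathcal{O}_k$. Since $p$ is odd, $1+t$ is a square whenever $|t|<1$, in $k$ and in each of its finite extensions.

\subsection{The Pairing}

For a smooth projective variety $Y$ over $k$, the Brauer--Manin pairing $\ch_0(Y)\times\Br(Y)\to\Q/\Z$ is given on closed points by $\langle[\xi],\alpha\rangle=\inv_{k(\xi)}\alpha(\xi)$. Constant classes pair trivially with $A_0(Y)$. The pairing is compatible with proper push-forward, so $\langle f_*z,\alpha\rangle=\langle z,f^*\alpha\rangle$. For every finite extension $L/k$ and every $\alpha\in\Br(Y)$, the evaluation map $Y(L)\to\Br(L)$ is locally constant \cite[Proposition 8.2.9]{Poo}.

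\subsection{Curves with Split Multiplicative Reduction}\label{sec:normal}

As $p$ is odd, $E_1$ has a minimal equation $y^2=g(x)$. The roots of $g$ lie in $\mathcal{O}_k$, and exactly two of them are congruent modulo $\fp$. Move either one of these two to $0$. Then $g=x(x-a)(x-b)$ with $a\in\fp$ and $b$ a unit. The tangents at the node are given by $y^2=-bx^2$, so $-b$ is a square, and rescaling $x$ by $-b$ makes $b=-1$. Treating $E_2$ in the same way, we may assume that
\[
g=x(x-a)(x+1),\qquad h=u(u-a')(u+1),\qquad a,a'\in\fp.
\]

A point $(\mu,0)$ lies in $2E_1(k)$ if and only if $\mu-\mu'$ is a square for both other roots $\mu'$ \cite[Theorem 4.2]{Kna}. So (iii) says that all differences of roots of $g$, and all differences of roots of $h$, are squares. Since $1+a$ and $1+a'$ are squares,
\begin{equation}\label{eq:squares}
\text{(iii) holds}\iff-1,\ a,\ a'\text{ are squares in }k.
\end{equation}

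Let $V_0\subset V$ be generated by $\cA_{-1,-1}$, $\cA_{-1,a'}$ and $\cA_{a,-1}$. By Lemma \ref{lem:BrA}, its complement in $V$ is the coset $\cA_{a,a'}+V_0$.

\begin{lem}\label{lem:invisible}
The classes in $V_0$ pair trivially with $\ch_0(A)$.
\end{lem}

\begin{proof}
Let $L/k$ be finite and let $(x,y)\in E_1(L)$ be a point outside $E_1[2]$. Then
\[
g_{-1}(x)=x^2(1-a/x)=y^2/(1+x)
\]
is a nonzero square in $L$: use the first expression if $|x|\geq1$ and the second if $|x|<1$. The same holds for $h_{-1}$ on $E_2$. Each generator of $V_0$ has $g_{-1}$ or $h_{-1}$ as an entry, so it vanishes on a dense subset of $A(L)$. By local constancy it vanishes on all of $A(L)$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:key}
If some class in $V\setminus V_0$ lies in $\Br(X)$, then $-1$, $a$ and $a'$ are squares in $k$.
\end{lem}

\begin{proof}
We compute square classes in $k(X)_D$ for an exceptional curve $D$. If $x=-1$ on $D$, then $g_{-1}$ takes the value $1+a$. So $g_{-1}\sim1$, hence $x+1\sim g$ and $g_a=x(x+1)\sim-g$. If $x=a$ on $D$, then $x+1\sim1$, so $g_{-1}\sim g$ and $g_a\sim a$. The same reasoning applies to $u$, and $h\sim g$. This gives the following table, in which the last column uses (V2).
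\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c}
D & g_{-1} & g_a & h_{-1} & h_{a'} & \text{residue of }\cA_{a,a'}=(g_a,h_{a'})\\ \hline
D_{-1,-1} & 1 & -g & 1 & -g & -1\\
D_{-1,a'} & 1 & -g & g & a' & a'\\
D_{a,-1} & g & a & 1 & -g & a
\end{array}
\]
In every row, each generator of $V_0$ has a square entry or equals $(g,-g)=0$. So all classes in $\cA_{a,a'}+V_0$ have the residues in the last column. If one of them lies in $\Br(X)$, each of these three constants is a square in the corresponding field $k(D)\cong k(\PP^1)$, and therefore in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii)$\Rightarrow$(iii). By Corollary \ref{cor:iso} we have $\cA_{a,a'}\in\Br(X)$. Apply Lemma \ref{lem:key} and \eqref{eq:squares}.

(i)$\Rightarrow$(iii). Suppose that $\langle f_*z,\alpha\rangle\neq0$ with $z\in T(A)$ and $\alpha\in\Br(S)[2]$. By Lemma \ref{lem:BrX}, $\pi^*\alpha$ differs by a constant from some $\cA\in V\cap\Br(X)$. Then $\langle z,\cA\rangle\neq0$, so $\cA\notin V_0$ by Lemma \ref{lem:invisible}. Apply Lemma \ref{lem:key} and \eqref{eq:squares}.

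(iii)$\Rightarrow$(ii). By Proposition \ref{prop:BrS}, all nine classes $(x-\mu,u-\eta)$ lie in $\Br(X)$. Bilinearity gives $V\subset\Br(X)$, and Corollary \ref{cor:iso} applies.

(iii)$\Rightarrow$(i). Take $P=(0,0)$ and $Q=(0,0)$. Proposition \ref{prop:BrS} gives $\alpha\in\Br(S_{P,Q})[2]$ with $f^*\alpha=(x,u)$. Being squares, $a$ and $a'$ lie in $\fp^2$. So for every uniformizer $\varpi$ of $k$, the values
\[
g(\varpi)=\varpi^2(1-a/\varpi)(1+\varpi),\qquad g(\varpi^{-2})=\varpi^{-6}(1-a\varpi^2)(1+\varpi^2)
\]
are squares, and likewise for $h$. Fix $\varpi$ and a nonsquare unit $\varepsilon$. We can then choose $R_1,R_2\in E_1(k)$ with $x$-coordinates $\varpi,\varpi^{-2}$, and $R_1',R_2'\in E_2(k)$ with $u$-coordinates $\varepsilon\varpi,\varpi$. The cycle
\[
z=[(R_1,R_1')]-[(R_1,R_2')]-[(R_2,R_1')]+[(R_2,R_2')]
\]
has degree zero and sums to zero in $A(k)$, so it lies in $T(A)$. By bilinearity,
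\[
\langle f_*z,\alpha\rangle=\inv_k\left(\frac{x(R_1)}{x(R_2)},\frac{u(R_1')}{u(R_2')}\right)=\inv_k(\varpi^3,\varepsilon)=\frac12,
\]
since an element of odd valuation is not a norm from the unramified extension $k(\sqrt\varepsilon)$. This proves the equivalence of (i), (ii) and (iii).

For the last assertion, assume (iii). In Section \ref{sec:normal} either 2-torsion point reducing to the node could be placed at $(0,0)$, so the preceding paragraph covers all four stated pairs. For the other five pairs $P=(\mu,0)$, $Q=(\eta,0)$ we have $\mu=-1$ or $\eta=-1$, and so $\cA_{\mu,\eta}\in V_0$. Here, and only here, we use that $\Br(\overline{S})\cong\Z/2$ \cite[Theorem 1.2.17]{CDL}. This group is generated by $\alpha_{P,Q}$, whose image in $\Br(\overline{A})$ is $\cA_{\mu,\eta}\neq0$. By Lemmas \ref{lem:BrA} and \ref{lem:BrX}, every class in $\Br(S)[2]$ therefore pulls back on $X$ to a constant plus $0$ or $\cA_{\mu,\eta}$. It pairs trivially with $f_*T(A)$ by Lemma \ref{lem:invisible}.
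\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Applying \eqref{eq:squares} over the finite extensions of $k$ gives $L=k(\sqrt{-1},\sqrt{a},\sqrt{a'})$. Its degree is at most $|k^\times/k^{\times2}|=4$. The group $f_*T(A_L)$ is nonzero by Theorem \ref{thm:main} and is killed by 2 by Theorem \ref{thm:bound}.
\end{proof}

\section{An Example and Weak Approximation}

We make the cycle explicit for the example of \cite[Section 5]{Jak}, namely
\[
E_1\colon y^2=x(x-9)(x-169),\qquad E_2\colon v^2=u(u-121)(u-169).
\]
Both curves have split multiplicative reduction at 13. They are geometrically non-isogenous, since at 5 the first has multiplicative reduction and the second has good reduction. Up to sign, the differences of roots are $9,169,160$ and $121,169,48$. These and $-1$ are squares in $\Q_{13}$, so (iii) holds over $\Q_{13}$.

Let $P=(0,0)$ and $Q=(0,0)$. Proposition \ref{prop:BrS} applies already over $F=\Q(i)$ and gives
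\[
\alpha=\left(\frac{(x+39)^2}{x},\frac{(u+143)^2}{u}\right)\in\Br(S_F).
\]
Over $\Q_{13}$, form the cycle $z$ from points with $x=13,13^{-2}$ and $u=26,13$. Then $\langle f_*z,\alpha\rangle=\inv_{\Q_{13}}(13^3,2)=1/2$, so $f_*z$ has order 2 in $A_0(S_{\Q_{13}})$.

Since $f_*z$ has degree zero and is supported on rational points, $\alpha$ is not constant on $S(\Q_{13})$. The field $\Q_{13}$ is a completion of $F$. Changing a point of $S(F)$ at this one place therefore gives an adelic point that is not orthogonal to $\alpha$. This recovers the obstruction to weak approximation on $S_F$ found in \cite[Section 5]{Jak}.

\end{document}
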